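\documentclass[11pt,a4paper]{article}
\usepackage{geometry,mathrsfs,amsmath,amsthm,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\roman{enumi})}
\newcommand{\Hil}{\mathscr H}
\newcommand{\Le}{\mathscr L}
\newcommand{\Ri}{\mathscr R}
\newcommand{\h}{\mathfrak h}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\Be}{\mathscr B}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Tl}{\mathbb T}
\newcommand{\Zl}{\mathbb Z}
\newcommand{\Rl}{\mathbb R}
\newcommand{\Cl}{\mathbb C}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}[1]{^{\otimes #1}}

\title{Inverse Scattering and Locality in\\ Integrable Quantum Gases}
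\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which factorizing S-matrices belong to a local quantum gas without bound states on a one-dimensional lattice. The input is any unitary solution $S(z_1,z_2)$ of the Yang-Baxter equation, for particles with finitely or infinitely many internal states. Neither continuity nor a difference property is assumed. We prove that $S$ is the S-matrix of an asymptotically complete lattice gas whose $k$-th conserved charge has range $|k|$ if and only if $S$ is causal, that is, bounded and analytic for $|z_1|<1$. The Hilbert space of a site and the nearest neighbour Hamiltonian are constructed explicitly from $S$.

For every smooth causal $S$ of finite size, we show that the Bethe ansatz on a ring is exact and complete. The construction also yields strictly local Galilei invariant field theories. The examples include arbitrary inner scattering functions, $O(N)$-invariant models, and models with a non-compact gauge group.
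\end{abstract}

\section{Introduction and Overview}

The collisions in an integrable many-body system are governed by its two-particle S-matrix $S$, a unitary solution of the Yang-Baxter equation \cite{Ya,ZZ}. The inverse scattering problem asks for a local system with prescribed $S$. One half of this problem is routine: $S$ determines a Fock space with Zamolodchikov-Faddeev creation operators \cite{LM}, and a Hamiltonian on that space. The difficult half is to find local degrees of freedom, because the creation operators are not localized in any bounded region.

For relativistic field theories, an operator-algebraic approach to this question was developed in \cite{Sch,BL,L08,LS}. Alazzawi and Lechner \cite{AL} reduce the existence of local observables for matrix-valued $S$ to a nuclearity estimate. They prove this estimate above a minimal length, assuming regularity of $S$ and a further intertwiner property. Their criterion is a sufficient one, requires finitely many internal states, and does not exhibit the local degrees of freedom.

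This article treats the same problem for the other large class of integrable models, quantum gases with conserved particle number on the lattice or on the line. The known models of this kind, such as the Lieb-Liniger gas \cite{LL} and the $q$-boson chain \cite{BB}, were found starting from a Hamiltonian, and their S-matrices depend on a few parameters. More general S-matrices have been approached by deformation, perturbatively for spin chains \cite{BBL} and exactly for gases of hard rods \cite{CD}. Doyon, H\"ubner and Yoshimura \cite{DHY} construct {\em classical} gases with an almost arbitrary scattering shift and leave their quantization open. On the algebraic side, Negu\c{t} associates a quantum loop group with arbitrary rational exchange factors \cite{Ne2}. We know of no earlier general theorem that produces a local self-adjoint Hamiltonian from an S-matrix.

\bigskip

Our main result is a necessary and sufficient condition. Call $S$ {\em causal} if it is the boundary value of a bounded analytic function of $z_1$ in the unit disc, where $z_1=e^{ip_1}$ is the momentum variable of the first particle. As in Wigner's condition \cite{Wi}, this means that a collision can delay a particle but cannot advance it. Theorem~\ref{main} states that $S$ is realized by a lattice gas with local conserved charges and no bound states if and only if it is causal. The Hamiltonian of this gas couples only nearest neighbours.

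The Yang-Baxter equation is void for scalar $S$. Nearest neighbour integrable Hamiltonians therefore come in families depending on an arbitrary inner function, rather than on finitely many couplings. The internal space may also be infinite-dimensional, which allows for non-compact gauge groups. The corresponding relativistic extension is mentioned in \cite{AL} as lying outside the framework used there.

\medskip

The construction is carried out in Section~\ref{sec:local}, after the problem has been formulated in Section~\ref{sec:setup}. We regard the $S$-symmetric Fock space as an algebra and attach to each point $x$ two subalgebras $\Le_x$ and $\Ri_x$, consisting of states to the left and to the right of $x$. They are defined asymmetrically: $\Le_x$ is generated by single particle states, whereas $\Ri_x$ is cut out by a Hardy space condition on one variable. Causality then implies that multiplication $\Le_x\otimes\Ri_x\to\Hil$ is unitary (Thm.~\ref{cut}). This exact factorization takes the place of the nuclearity estimates. The site space is $\Ri_0\cap\Le_1$, and the local terms of all charges are given by a closed formula.

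The factorization is a Hilbert space counterpart of the slope factorization of shuffle algebras \cite{Ne1,Ne3}, which concerns rational exchange factors. Tensor factorizations of Zamolodchikov-Faddeev Fock spaces for constant $S$ are studied in \cite{LSc}.

\medskip

In Section~\ref{sec:ring}, we put the models on a ring. For smooth causal $S$ of finite size, the spectrum is given exactly by the Bethe equations, with real momenta and with multiplicities (Thm.~\ref{ring}). Completeness theorems of this type are known for particular models, see \cite{Do,vD06}. The proof given here rests on a wandering property of the ring Hilbert space under the affine symmetric group. It borrows the idea of a Clark measure \cite{Cl}, and is related to the Poisson summation along the Bethe map that van Diejen uses for Hall-Littlewood wave functions \cite{vDa,vDb}. Section~\ref{sec:ex} treats the continuum and gives examples.

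\bigskip

We do not solve the relativistic problem of \cite{AL}. Our vacuum is a product state, and the argument does not carry over to theories with vacuum polarization. We also exclude bound states, and we do not claim that the realization of a given $S$ is unique. Finally, as for any Bose gas, the site space is in general infinite-dimensional.

\section{Lattice gases with factorizing S-matrices}\label{sec:setup}

\subsection{Single particle space}

Let $\K$ be a separable Hilbert space of internal states and $\Tl$ the unit circle with normalized Haar measure. The single particle space is $\h:=L^2(\Tl,\K)$. The function $z\mapsto z^xv$, with $x\in\Zl$ and $v\in\K$, describes a particle at the site $x$. We write $\h_{\geq x}$ for the closed span of the $z^yv$ with $y\geq x$, and $\h_{<x}$ for its orthogonal complement.

The tensor factors of $\h\tp n=L^2(\Tl^n,\K\tp n)$ are called legs. We say that {\em leg $i$ of $\psi$ lies in} a closed subspace $\mathfrak k\subset\h$ if $\psi\in\h\tp{(i-1)}\otimes\mathfrak k\otimes\h\tp{(n-i)}$.

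\subsection{Two-particle S-Matrices and S-Symmetric Fock Space}

\begin{definition}\label{def:S}
An S-matrix is a strongly measurable function $S$ from $\Tl^2$ to the unitaries on $\K\otimes\K$ such that, almost everywhere,
\begin{enumerate}
\item $S(z_2,z_1)=S(z_1,z_2)^{-1}$,
\item $S_{12}(z_1,z_2)S_{23}(z_1,z_3)S_{12}(z_2,z_3)=S_{23}(z_2,z_3)S_{12}(z_1,z_3)S_{23}(z_1,z_2)$.
\end{enumerate}
It is called causal if the coefficients of its Fourier series $S(z_1,z_2)=\sum_{j,l}c_{jl}\,z_1^jz_2^{-l}$ vanish unless $j\geq0$ and $l\geq0$.
\end{definition}

By i) we have $c_{lj}=c_{jl}^*$. Hence $S$ is causal if and only if $S(\,\cdot\,,z_2)$ extends to a bounded analytic function on the unit disc for almost every $z_2$. As in \cite{AL}, free bosons correspond to the tensor flip.

Define $(T\psi)(z_1,z_2):=S(z_1,z_2)\psi(z_2,z_1)$ on $\h\tp2$, so that
\begin{equation}\label{eq:T}
T(z_1^az_2^b\,u)=\sum_{j,l}z_1^{b+j}z_2^{a-l}\,c_{jl}u\,,\qquad u\in\K\tp2.
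\end{equation}
Let $T_i$ be $T$ acting on the legs $i,i+1$. By Def.~\ref{def:S}, sending the transposition $(i,i+1)$ to $T_i$ defines a unitary representation $D$ of $\Sy_n$ on $\h\tp n$. It has the form
\begin{equation}\label{eq:D}
(D(\sigma)\psi)(\bz)=S^\sigma(\bz)\,\psi(z_{\sigma(1)},\dots,z_{\sigma(n)}),
\end{equation}
with $S^\sigma$ a product of $S$-factors. We picture $D(\sigma)$ as $n$ strands, strand $i$ running from position $i$ to position $\sigma(i)$.

Let $P_n$ be the mean of $D$ over $\Sy_n$. The $S$-symmetric Fock space is $\Hil:=\bigoplus_{n\geq0}\Hil_n$, with $\Hil_n:=P_n\h\tp n$ and $\Hil_0:=\Cl\Omega$. For $\psi\in\h\tp n$ we put $[\psi]:=\sqrt{n!}\,P_n\psi$. Then
\begin{equation}\label{eq:sp}
\langle[\phi],[\psi]\rangle=\sum_{\sigma\in\Sy_n}\langle\phi,D(\sigma)\psi\rangle\,.
\end{equation}
The formula $[\phi]*[\psi]:=[\phi\otimes\psi]$ defines an associative product with unit $\Omega$. It is a bounded map $\Hil_m\otimes\Hil_n\to\Hil_{m+n}$, and left multiplication by $\xi\in\h$ is the Zamolodchikov-Faddeev creation operator. All subspaces of $\Hil$ considered below are closed and graded by particle number. A further subscript $n$ denotes the $n$-particle part, and statements about products are understood degree by degree.

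For a scalar function $f\in L^\infty(\Tl)$, let $Q(f)$ multiply by $f(z_1)+\dots+f(z_n)$ on $\Hil_n$. These operators commute and are derivations of $*$. The {\em charges} are $Q_k:=Q(z^k)$, $k\in\Zl$, with $Q_k^*=Q_{-k}$. The translation $U_x$ multiplies by $(z_1\cdots z_n)^x$ and is an automorphism of $*$.

\subsection{The inverse scattering problem}

A {\em site space} is a graded Hilbert space $\V=\bigoplus_{n\geq0}\V_n$ with $\V_0=\Cl\Omega$ and $\V_1=\K$. The associated lattice gas has the Hilbert space $\V\tp\Zl$, the infinite tensor product along the empty state $\Omega$. For $x_1<\dots<x_n$ and $u\in\K\tp n$, let $|x_1,\dots,x_n;u\rangle$ be the vector with one particle on each site $x_j$ and all other sites empty.

An operator on $\V\tp\Zl$ has {\em range} $r$ if it equals $\sum_xq_x$ on finitely supported vectors of finite particle number. Here $q_x$ is the translate to the sites $x,\dots,x+r$ of a single operator $q$ on $\V\tp{(r+1)}$. We require that $q$ conserves the particle number, is bounded at each particle number, and annihilates the empty state.

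\begin{definition}\label{def:real}
A local realization of $S$ consists of a site space $\V$ and a unitary $W:\V\tp\Zl\to\Hil$, conserving the particle number, with the following properties.
\begin{enumerate}
\item For each $n$ there is $d_n\geq1$ such that $W|x_1,\dots,x_n;u\rangle=[z_1^{x_1}\cdots z_n^{x_n}u]$ whenever all $x_{j+1}-x_j\geq d_n$.
\item $W^*Q_kW$ has range $|k|$ for every $k\in\Zl$.
\end{enumerate}
\end{definition}

Condition i) says that the eigenfunctions of the charges have Bethe form, with amplitudes given by $S$, where the particles are far apart. Unitarity of $W$ says that there are no further states. By ii), $W^*(2Q_0-Q_1-Q_{-1})W$ is a nearest neighbour Hamiltonian, which acts on a single particle as the lattice Laplacian. The main result, proved in Section~\ref{sec:local}, is the following.

\begin{theorem}\label{main}
An S-matrix has a local realization if and only if it is causal.
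\end{theorem}

We first check that a local realization has the intended scattering theory. Let $\omega$ be a non-constant real trigonometric polynomial. Put $H:=W^*Q(\omega)W$, and let $H_0:=\sum_j\omega(z_j)$ on $\h\tp n$. Define $J:\h\tp n\to\V\tp\Zl$ by sending $z_1^{x_1}\cdots z_n^{x_n}u$ to $|x_1,\dots,x_n;u\rangle$ if $x_1<\dots<x_n$, and to zero otherwise.

The velocity $v=i[\omega,X]$, with $X$ the position operator, is a non-constant trigonometric polynomial. Let $\chi_+$ and $\chi_-$ be the projections onto the regions where $v(z_1),\dots,v(z_n)$ is increasing and decreasing, respectively.

\begin{proposition}\label{scatt}
In a local realization, the strong limits $W_\pm=\lim_{t\to\pm\infty}e^{itH}Je^{-itH_0}$ exist. They map $\chi_\pm\h\tp n$ unitarily onto the $n$-particle space. Moreover $W_+^*W_-=D(\sigma_0)\chi_-$, where $\sigma_0$ reverses the order of $1,\dots,n$.
\end{proposition}

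Thus the gas is asymptotically complete, and its S-matrix is the product of one factor $S$ for each pair of particles.

\begin{proof}
Let $\pi_d$ project onto the positions with all $x_{j+1}-x_j\geq d$. We have $e^{itH_0}X_je^{-itH_0}=X_j+tv(z_j)$. Hence the time evolution of $(X_{j+1}-X_j-d)/|t|$ converges to $\pm(v(z_{j+1})-v(z_j))$ on smooth functions, and therefore in the strong resolvent sense. The limit has no kernel, so the spectral projections for $[0,\infty)$ converge strongly. Consequently $e^{itH_0}\pi_de^{-itH_0}\to\chi_\pm$ for every $d$.

Since $J=J\pi_1$ and $WJ\pi_{d_n}\psi=[\pi_{d_n}\psi]$, we obtain $WW_\pm\psi=[\chi_\pm\psi]$. Up to null sets, both velocity regions are fundamental domains for $\Sy_n$. The remaining claims follow from \eqref{eq:sp}.
\end{proof}

\section{Local Observables and the Causality Condition}\label{sec:local}

\subsection{Half-line subalgebras}

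Until Section~\ref{sec:nec}, $S$ is assumed to be causal. By \eqref{eq:T},
\begin{equation}\label{eq:causal}
T(\h\otimes\h_{\geq x})\subset\h_{\geq x}\otimes\h\,,\qquad T(\h_{<x}\otimes\h)\subset\h\otimes\h_{<x}\,.
\end{equation}
In words, a strand that passes to the left of another strand retains a lower bound on its position in space. A strand that passes to the right retains an upper bound. We define
\begin{equation*}
\Le_x:=\Cl\Omega\oplus\bigoplus_{n\geq1}\overline{[\h_{<x}\tp n]}\,,\qquad
\Ri_x:=\Cl\Omega\oplus\bigoplus_{n\geq1}\{\Psi\in\Hil_n:\text{leg $1$ of $\Psi$ lies in }\h_{\geq x}\}\,.
\end{equation*}
The spaces $\Le_x$ increase with $x$, and the spaces $\Ri_x$ decrease.

\begin{lemma}\label{strands}
Let $\psi\in\h\tp n$ and $\sigma\in\Sy_n$.
\begin{enumerate}
\item If leg $i$ of $\psi$ lies in $\h_{\geq x}$, and $\sigma(j)>\sigma(i)$ for all $j>i$, then leg $\sigma(i)$ of $D(\sigma)\psi$ lies in $\h_{\geq x}$.
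\item If leg $i$ of $\psi$ lies in $\h_{<x}$, and $\sigma(j)<\sigma(i)$ for all $j<i$, then leg $\sigma(i)$ of $D(\sigma)\psi$ lies in $\h_{<x}$.
\item If $\psi\in\h\tp s\otimes\Ri_{x,n-s}$ with $s<n$, then leg $\min\{\sigma(s+1),\dots,\sigma(n)\}$ of $D(\sigma)\psi$ lies in $\h_{\geq x}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a reduced word for $\sigma$, two strands cross once if $\sigma$ inverts them, and otherwise not at all. In case i), strand $i$ therefore moves to the left at each of its crossings, and \eqref{eq:causal} applies. The other crossings act on other legs. Case ii) is the mirror image.

In case iii), $\psi$ is invariant under permutations of its last $n-s$ legs. We may thus assume that $\sigma$ is increasing on $\{s+1,\dots,n\}$, and apply i) with $i=s+1$.
\end{proof}

\begin{lemma}\label{subalg}
\begin{enumerate}
\item $\Le_x$ and $\Ri_x$ are closed under $*$.
\item $\Ri_x$ is the orthogonal complement of $\h_{<x}*\Hil$.
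\item The last leg of any $\Phi\in\Le_{x,n}$, $n\geq1$, lies in $\h_{<x}$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) For $\Le_x$ this follows from the definition and the continuity of the product. Let $\Phi\in\Ri_{x,m}$ and $\Psi\in\Ri_{x,n}$ with $m,n\geq1$. By their symmetry, $\Phi*\Psi$ is a multiple of $\sum_\sigma D(\sigma)(\Phi\otimes\Psi)$, where $\sigma$ is increasing on the first $m$ and on the last $n$ indices. For each such $\sigma$, the strand ending at position $1$ starts at $1$ or at $m+1$. Both of these legs of $\Phi\otimes\Psi$ lie in $\h_{\geq x}$, so Lemma~\ref{strands}~i) applies.

ii) For $\xi\in\h$, $\phi\in\h\tp{(n-1)}$ and $\Psi\in\Hil_n$ we have $\langle\xi*[\phi],\Psi\rangle=\sqrt{n!}\,\langle\xi\otimes\phi,\Psi\rangle$.

iii) For $\phi\in\h_{<x}\tp n$, apply Lemma~\ref{strands}~ii) to the strand ending at position $n$ in each term $D(\sigma)\phi$ of $[\phi]$.
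\end{proof}

\begin{theorem}\label{cut}
The map $\Phi\otimes\Psi\mapsto\Phi*\Psi$ extends to a unitary $\Le_x\otimes\Ri_x\to\Hil$.
\end{theorem}
\begin{proof}
Let $\phi\in\h_{<x}\tp m$, $\phi'\in\h_{<x}\tp{m'}$, $\Psi\in\Ri_{x,n}$ and $\Psi'\in\Ri_{x,n'}$, with $m+n=m'+n'$. We may assume $n'\geq n$. Since $[\Psi]=\sqrt{n!}\,\Psi$, formula \eqref{eq:sp} gives
\begin{equation*}
\langle[\phi]*\Psi,[\phi']*\Psi'\rangle=\frac1{\sqrt{n!\,n'!}}\sum_{\sigma}\langle\phi\otimes\Psi,D(\sigma)(\phi'\otimes\Psi')\rangle\,.
\end{equation*}
The first $m$ legs of $\phi\otimes\Psi$ lie in $\h_{<x}$. By Lemma~\ref{strands}~iii), a term therefore vanishes unless $\sigma$ maps the last $n'$ indices into the last $n$ indices. This forces $n=n'$ and $\sigma\in\Sy_m\times\Sy_n$. These terms add up to $\langle[\phi],[\phi']\rangle\langle\Psi,\Psi'\rangle$, so the map is isometric.

Its range is closed, contains $\Ri_x$, and is invariant under left multiplication by $\h_{<x}$. By Lemma~\ref{subalg}~ii),
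\[
\Hil_n=\Ri_{x,n}\oplus\overline{\spann\,(\h_{<x}*\Hil_{n-1})}\,.
\]
Induction on $n$ shows that the range is all of $\Hil$.
\end{proof}

\subsection{Site space and local charges}

For $-\infty\leq a\leq b\leq\infty$ we put
\begin{equation*}
\Hil_{[a,b)}:=\Ri_a\cap\Le_b\,,
\end{equation*}
with the convention $\Ri_{-\infty}=\Le_\infty=\Hil$. These are subalgebras which increase with the interval. The union $\Hil^{\rm fin}$ of their finite particle subspaces, over bounded intervals, contains $[\phi]$ for every Laurent polynomial $\phi$. In particular it is dense.

\begin{proposition}\label{intervals}
For $a\leq b\leq c$ with $b$ finite, the product is a unitary $\Hil_{[a,b)}\otimes\Hil_{[b,c)}\to\Hil_{[a,c)}$.
\end{proposition}
\begin{proof}
Identify $\Hil$ with $\Le_b\otimes\Ri_b$ by Thm.~\ref{cut}. Left multiplication by $\h_{<a}\subset\Le_b$ acts only on the first factor. Lemma~\ref{subalg}~ii) then shows that $\Ri_a=\mathscr M\otimes\Ri_b$, where $\mathscr M$ is the orthogonal complement of $\h_{<a}*\Le_b$ in $\Le_b$. Intersecting with $\Le_b=\Le_b\otimes\Omega$ gives $\mathscr M=\Hil_{[a,b)}$. Thus
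\begin{equation}\label{eq:R}
\Ri_a=\Hil_{[a,b)}\otimes\Ri_b\,.
\end{equation}
Next we show that
\begin{equation}\label{eq:L}
\Le_c=\Le_b\otimes\Hil_{[b,c)}\,.
\end{equation}
Only finite $c$ needs proof. The right hand side is a closed subspace $\mathscr N$ of $\Le_c$. By \eqref{eq:R} for the pair $b\leq c$, the products $\mathscr N*\Ri_c$ are total in $\Hil$. Since $\Hil=\Le_c\otimes\Ri_c$, this forces $\mathscr N=\Le_c$. Intersecting \eqref{eq:R} with \eqref{eq:L} proves the claim.
\end{proof}

We can now write down the realization. Let $E_{[a,b)}$ be the projection onto $\Hil_{[a,b)}$.

\begin{theorem}\label{exist}
Let $S$ be causal and $\V:=\Hil_{[0,1)}$. Then
\begin{equation*}
W(u_a\otimes\dots\otimes u_b):=U_au_a*\dots*U_bu_b\,,\qquad u_x\in\V,
\end{equation*}
defines a local realization of $S$ with all $d_n=1$. For $k\geq0$, the local term of $Q_k$ is
\begin{equation}\label{eq:q}
q^{(k)}(u\otimes u')=(Q_ku)*u'\,,\qquad u\in\V,\quad u'\in\Hil_{[1,k+1)}\cong\V\tp k.
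\end{equation}
Its norm on $n$-particle states is at most $2n$.
\end{theorem}
\begin{proof}
Clearly $\V_0=\Cl\Omega$ and $\V_1=\h_{\geq0}\cap\h_{<1}=\K$. By Prop.~\ref{intervals}, $W$ maps the tensor product over the sites of an interval $[a,b)$ unitarily onto $\Hil_{[a,b)}$. These maps are compatible because $\Omega$ is the unit. As $\Hil^{\rm fin}$ is dense, $W$ is unitary. Def.~\ref{def:real}~i) holds by the definition of the product. From now on we omit $W$.

For $k\geq0$, the definitions give $Q_k\Ri_a\subset\Ri_a$ and $Q_k\Le_b\subset\Le_{b+k}$. Hence $Q_ku\in\Hil_{[0,k+1)}$ for $u\in\V$. Since this space is a subalgebra, it contains the right hand side of \eqref{eq:q}. Now apply $E_{[0,k+1)}$ to the identity $Q_k(u*u')=(Q_ku)*u'+u*Q_ku'$, in which $Q_ku'\in\Ri_1$. The result is
\begin{equation*}
q^{(k)}=E_{[0,k+1)}Q_kE_{[0,k+1)}-1\otimes E_{[1,k+1)}Q_kE_{[1,k+1)}\,.
\end{equation*}
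So $q^{(k)}$ is well defined and obeys the stated bound.

For $u_x\in\Hil_{[x,x+1)}$, almost all equal to $\Omega$, the Leibniz rule reads
\begin{equation*}
Q_k(\cdots*u_{x}*u_{x+1}*\cdots)=\sum_x\cdots*u_{x-1}*\big((Q_ku_x)*u_{x+1}*\dots*u_{x+k}\big)*u_{x+k+1}*\cdots .
\end{equation*}
The $x$-th term is $q^{(k)}_x$ applied to the vector. Thus $Q_k$ has range $k$, and so does its adjoint $Q_{-k}$.
\end{proof}

The observables localized in $[a,b)$ now form the type I factor $1\otimes\mathcal B(\Hil_{[a,b)})\otimes1$. Suppose that $V$ is a unitary on $\K$ with $[S,V\otimes V]=0$. Its second quantization is an automorphism of $*$ which preserves each $\Hil_{[a,b)}$ and commutes with the charges. Any gauge group of $S$, compact or not, therefore acts site by site.

\medskip

The models also come with an R-matrix. For a scalar inner function $w$, let $\Gamma(w)$ multiply by $w(z_1)\cdots w(z_n)$; compare the endomorphisms of Longo and Witten \cite{LW}. The proofs of Thm.~\ref{cut} and Prop.~\ref{intervals} use only \eqref{eq:causal} and the fact that the subspaces $\h_{\geq x}$ are nested. They apply equally to $\h_{\geq0}\supset w\h_{\geq0}\supset ww'\h_{\geq0}$. With $\V_w:=\Ri_0\cap\Gamma(w)\Le_0$, we obtain unitaries
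\[
m_{w,w'}:\V_w\otimes\V_{w'}\to\V_{ww'}\,,\qquad u\otimes u'\mapsto u*\Gamma(w)u'.
\]
The operators $R(w,w'):=m_{w',w}^{-1}m_{w,w'}$ are unitary, with $R(w,w)=1$. They satisfy the braid form of the Yang-Baxter equation. Indeed, by associativity both sides equal the triple product $\V_w\otimes\V_{w'}\otimes\V_{w''}\to\V_{ww'w''}$, followed by the inverse of the triple product in the opposite order.

\subsection{Necessity of causality}\label{sec:nec}

Part i) of the next proposition completes the proof of Thm.~\ref{main}. Part ii) shows that for S-matrices depending only on the momentum difference, locality of the Hamiltonian alone is enough.

\begin{proposition}\label{nec}
Let $S$ be an S-matrix, and let $W:\V\tp\Zl\to\Hil$ be a number conserving unitary satisfying Def.~\ref{def:real}~i). Then $S$ is causal in each of the following cases.
\begin{enumerate}
\item $W^*Q_kW$ has range $k$ for all $k\geq1$.
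\item $S$ depends only on $z_1/z_2$, and $W^*(Q_1+Q_{-1})W$ has range $1$.
\end{enumerate}
\end{proposition}
\begin{proof}
We omit $W$ and regard $|x,y\rangle$ as a map from $\K\tp2$ to $\Hil_2$. For arbitrary $a,b\in\Zl$, put $B_{a,b}u:=[z_1^az_2^bu]$. By \eqref{eq:T} and \eqref{eq:sp},
\begin{equation}\label{eq:B}
Q_kB_{a,b}=B_{a+k,b}+B_{a,b+k}\,,\qquad B_{a',b'}^*B_{a,b}=\delta_{aa'}\delta_{bb'}+c_{a'-b,\,a-b'}\,.
\end{equation}
On single particle states, $Q_k|x\rangle=|x+k\rangle$.

i) If $y-x\geq2$, no local term of $Q_1$ meets both particles, so $Q_1|x,y\rangle=|x+1,y\rangle+|x,y+1\rangle$. Comparing with \eqref{eq:B}, a downward induction on $y-x$ gives $|x,y\rangle=B_{x,y}$ for all $x<y$.

Now let $k\geq1$, and apply $Q_k=\sum_tq_t$ to $|x,x+1\rangle$. The terms with $t\leq x$ produce vectors supported on the sites $\leq x+k$. The only other contribution comes from $t=x+1$, and it acts on the second particle alone. We have
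\[
q_{x+1}|x+1\rangle=|x+1+k\rangle-\sum_{t\leq x}q_t|x+1\rangle\,,
\]
and the last sum is again supported on the sites $\leq x+k$. It follows that
\[
B_{x+k,x+1}=Q_k|x,x+1\rangle-|x,x+1+k\rangle
\]
takes values in the vectors supported on the sites $\leq x+k$. In other words, for $a\geq b$ the range of $B_{a,b}$ is supported on the sites $\leq a$. Therefore $B_{a',b'}^*B_{a,b}=0$ whenever $a'<b'$ and $b'>a\geq b$.

Given $j\in\Zl$ and $l<0$, choose $b=0$, $a=\max(j,0)$, $a'=j$ and $b'=a-l$. Then \eqref{eq:B} yields $c_{jl}=0$. Since $c_{lj}=c_{jl}^*$, the S-matrix is causal.

ii) Put $\Delta_{x,y}:=|x,y\rangle-B_{x,y}$. Suppose that it vanishes for $y-x\geq d$, where $d\geq2$. Applying $Q_1+Q_{-1}$ to $\Delta_{x,x+d}=0$ gives $\Delta_{x+1,x+d}=-\Delta_{x,x+d-1}$ for all $x$. But $\Delta_{x,x+d-1}$ tends weakly to zero as $x\to\infty$, by the Riemann-Lebesgue lemma. So it vanishes, and by induction $|x,y\rangle=B_{x,y}$ for all $x<y$.

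In particular $B_{0,m}$ is isometric for $m\geq1$, and \eqref{eq:B} gives $c_{-m,-m}=0$. The coefficients $c_{jl}$ with $j\neq l$ vanish by assumption.
\end{proof}

\section{The Bethe Ansatz in Finite Volume}\label{sec:ring}

Let $S$ be causal and $L\geq1$. On a ring of $L$ sites, the gas of Thm.~\ref{exist} has the Hilbert space $\V\tp L=\Hil_{[0,L)}$. Its charges are
\begin{equation*}
Q_k^L:=\sum_{x\in\Zl/L\Zl}q_x^{(k)}\,,\qquad Q_{-k}^L:=(Q_k^L)^*\,,\qquad 0\leq k<L\,.
\end{equation*}
In this section we diagonalize them at a fixed particle number $n\geq1$.

\subsection{A wandering property}

Define a unitary on $\h\tp n$ by $\Pi(\xi_1\otimes\dots\otimes\xi_n):=\xi_2\otimes\dots\otimes\xi_n\otimes z^L\xi_1$. It satisfies $\Pi T_{i+1}=T_i\Pi$ for $1\leq i\leq n-2$, and $\Pi^2T_1=T_{n-1}\Pi^2$. Together with the relations of $\Sy_n$, this is the standard presentation of the extended affine symmetric group $\Zl^n\rtimes\Sy_n$. The translations are generated by Yang's operators \cite{Ya},
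\begin{equation*}
Y_j:=T_j\cdots T_{n-1}\,\Pi\,T_1\cdots T_{j-1}\,,\qquad j=1,\dots,n\,.
\end{equation*}
They commute, and
\begin{equation}\label{eq:Y}
D(\sigma)Y_jD(\sigma)^{-1}=Y_{\sigma(j)}\,,\qquad Y_1\cdots Y_n=U_L\,,\qquad \Pi^{-1}=Y_1^{-1}T_1\cdots T_{n-1}\,.
\end{equation}
Each $Y_j$ multiplies by a unitary $Y_j(\bz)$ on $\K\tp n$. In the scalar case, $Y_j(\bz)=z_j^L\prod_{k\neq j}S(z_j,z_k)$. For $\lambda\in\Zl^n$ we write $Y^\lambda:=\prod_jY_j^{\lambda_j}$.

\begin{proposition}\label{wander}
Let $\lambda\neq0$. Then $\langle\Phi,Y^\lambda\Psi\rangle=0$ in each of the following cases.
\begin{enumerate}
\item $\Phi$ and $\Psi$ are constant functions on $\Tl^n$.
\item $\Phi,\Psi\in\Hil_{[0,L),n}$.
\end{enumerate}
\end{proposition}
\begin{proof}
In $Y_i^{-1}=T_{i-1}\cdots T_1\Pi^{-1}T_{n-1}\cdots T_i$, strand $i$ runs to the right end, reenters on the left, and returns to position $i$. Every other strand is crossed once, moves to the left at this crossing, and is not affected by the factor $z^{-L}$. By \eqref{eq:causal},
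\begin{equation}\label{eq:keep}
\text{if $j\neq i$ and leg $j$ of $\psi$ lies in $\h_{\geq0}$, then leg $j$ of $Y_i^{-1}\psi$ lies in $\h_{\geq0}$.}
\end{equation}
Taking adjoints if necessary, we may assume $m:=\max_j\lambda_j\geq1$. Then $Y^\lambda=U_{mL}Y^\nu$, where $\nu_j:=\lambda_j-m\leq0$ and at least one $\nu_j$ vanishes.

i) Choose $j$ with $\nu_j=0$. By \eqref{eq:keep}, leg $j$ of $Y^\lambda\Psi$ lies in $\h_{\geq L}$. This vector is orthogonal to the constants.

ii) Since $\Phi$ and $\Psi$ are symmetric, we may permute the entries of $\lambda$. So assume that $\nu_1,\dots,\nu_s\leq-1$ and $\nu_{s+1}=\dots=\nu_n=0$, with $0\leq s<n$. By \eqref{eq:Y} and the symmetry of $\Psi$,
\[
Y_1^{-1}\cdots Y_s^{-1}\Psi=\Pi^{-s}\Psi\,.
\]
Leg $s+1$ of this vector is leg $1$ of $\Psi$, and so it lies in $\h_{\geq0}$. The remaining factors of $Y^\nu$ preserve this property by \eqref{eq:keep}. Moreover $Y^\nu\Psi$ is symmetric in its last $n-s$ legs, because $\Psi$ and $\nu$ are. Hence $Y^\lambda\Psi\in\h\tp s\otimes\Ri_{L,n-s}$.

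By Lemma~\ref{strands}~iii), every $D(\sigma)Y^\lambda\Psi$ is orthogonal to $\h_{<L}\tp n$. Thus $Y^\lambda\Psi$ is orthogonal to $\Le_L$, which contains $\Phi$.
\end{proof}

\subsection{Completeness holds for smooth causal S-matrices}

For the rest of this section, $\dim\K<\infty$ and $S$ is smooth on $\Tl^2$.

\begin{lemma}\label{smooth}
For bounded intervals, $\Hil_{[a,b),n}$ is a finite-dimensional space of smooth functions.
\end{lemma}
\begin{proof}
Let $\Psi\in\Hil_{[a,b),n}$, and write $\Psi=D(\sigma)\Psi$ with $\sigma(1)=j$. By \eqref{eq:D}, $\Psi$ is the product of the smooth function $S^\sigma$ and a function containing only powers $z_j^x$ with $x\geq a$. The part of $\Psi$ with powers $x<a-r$ therefore has norm at most $C_Nr^{-N}\|\Psi\|$, for every $N$.

Taking $\sigma(n)=j$ and using Lemma~\ref{subalg}~iii), we get the same bound for the powers $x\geq b+r$. So the unit ball of $\Hil_{[a,b),n}$ consists of smooth functions and is compact.
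\end{proof}

The {\em Bethe equations} for $\bz\in\Tl^n$ and $v\in\K\tp n$ are
\begin{equation*}
Y_j(\bz)\,v=v\,,\qquad j=1,\dots,n\,.
\end{equation*}
Let $F(\bz)$ be the projection onto their solutions $v$, and let $\Be:=\{\bz:F(\bz)\neq0\}$. By \eqref{eq:Y}, $\Be$ is invariant under permutations. The representation $D$ acts by \eqref{eq:D} on functions on $\Be$, and it commutes with $F$.

Let $\E_n$ be the space of functions $f:\Be\to\K\tp n$ with $Ff=f$ and $D(\sigma)f=f$ for all $\sigma$. By Lemma~\ref{smooth}, we can define
\begin{equation*}
\beta:\Hil_n^{\rm fin}\to\E_n\,,\qquad(\beta\Psi)(\bz):=F(\bz)\Psi(\bz)\,.
\end{equation*}

\begin{theorem}\label{ring}
The set $\Be$ is finite. There are positive matrices $\mu_{\bz}$, $\bz\in\Be$, with the same range as $F(\bz)$, such that the following holds.
\begin{enumerate}
\item $\beta$ maps the $n$-particle space of the ring unitarily onto $\E_n$, equipped with the scalar product $\sum_{\bz\in\Be}\langle f(\bz),\mu_{\bz}f'(\bz)\rangle$.
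\item For $|k|<L$, $\beta$ transforms $Q_k^L$ into multiplication by $z_1^k+\dots+z_n^k$.
\item If $\K=\Cl$, the Jacobian $G_{jk}=\partial\arg Y_j/\partial\arg z_k$ is invertible on $\Be$, and $\mu_{\bz}=|\det G(\bz)|^{-1}$.
\end{enumerate}
\end{theorem}

Part iii) is the Gaudin-Korepin norm formula \cite{Ko} for these models.

\begin{proof}
{\em Step 1: the measure.} For $0<\eps<1$, let $F_\eps(\bz)$ be the joint spectral projection of $Y_1(\bz),\dots,Y_n(\bz)$ for the set where all arguments are at most $\pi\eps$ in modulus. This set has Haar measure $\eps^n$. Put $d\mu_\eps:=\eps^{-n}F_\eps(\bz)\,d\bz$.

For the vectors in Prop.~\ref{wander}, the joint spectral measure of $Y_1,\dots,Y_n$ is $\langle\Phi,\Psi\rangle$ times Haar measure. Therefore
\begin{equation}\label{eq:mass}
\int d\mu_\eps=1\,,\qquad\int\langle\Phi(\bz),d\mu_\eps(\bz)\Psi(\bz)\rangle=\langle\Phi,\Psi\rangle\,,\qquad\Phi,\Psi\in\Hil_{[0,L),n}\,.
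\end{equation}
Let $\mu$ be a weak-$*$ limit point of these positive matrix measures as $\eps\to0$. It satisfies \eqref{eq:mass}, because $\Phi$ and $\Psi$ are continuous. The total variation of $(Y_j-1)\,d\mu_\eps$ is $O(\eps)$, so $(Y_j-1)\,d\mu=0$ for all $j$. Hence $\mu$ is concentrated on $\Be$, and $F\,d\mu=d\mu$.

Let $\bz_0\in\Be$, and let $v$ be a unit vector in the range of $F(\bz_0)$. The spectral theorem and the Lipschitz continuity of the $Y_j$ give
\begin{equation*}
\langle v,(1-F_\eps(\bz))v\rangle\leq\frac1{4\eps^2}\sum_j\|(Y_j(\bz)-1)v\|^2\leq\frac{C\,|\bz-\bz_0|^2}{\eps^2}\,.
\end{equation*}
So $\langle v,F_\eps(\bz)v\rangle\geq\frac12$ on a ball around $\bz_0$ of radius proportional to $\eps$. It follows that $\mu(\{\bz_0\})\geq\gamma F(\bz_0)$, with $\gamma>0$ independent of $\bz_0$. Since $\mu$ has finite mass, $\Be$ is finite. With $\mu_{\bz}:=\mu(\{\bz\})$, equation \eqref{eq:mass} says that $\beta$ is isometric on $\Hil_{[0,L),n}$.

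\medskip
{\em Step 2: surjectivity.} By \eqref{eq:Y}, we have $FP_n\Pi=FP_n$ on functions on $\Be$. Also $\Pi^m(\Psi\otimes\Phi)=\Phi\otimes U_L\Psi$ if $\Psi$ has $m$ particles. This gives the cyclicity relation
\begin{equation}\label{eq:cyc}
\beta(\Psi*\Phi)=\beta(\Phi*U_L\Psi)\,,\qquad\Psi,\Phi\in\Hil^{\rm fin}.
\end{equation}
Any $f\in\E_n$ is the restriction to $\Be$ of a Laurent polynomial $\phi$, and then $f=\beta(P_n\phi)$. Since $\beta U_L=\beta$, it follows that $\E_n=\beta(\Hil_{[0,b),n})$ for some $b\geq L$.

Suppose $b>L$. The space $\Hil_{[0,b),n}$ is spanned by products $\Phi*u$ with $\Phi\in\Hil_{[0,b-1)}$ and $u\in\Hil_{[b-1,b)}$. By \eqref{eq:cyc}, $\beta(\Phi*u)=\beta(U_{-L}u*\Phi)$. Both factors on the right lie in the subalgebra $\Hil_{[0,b-1)}$. So we can lower $b$ until $b=L$, which proves i).

\medskip
{\em Step 3: the charges.} Let $0\leq k<L$ and $\Psi=u_0*\dots*u_{L-1}$, with $u_x\in\Hil_{[x,x+1)}$. For $0\leq x<L$, let $\iota_x:\Hil_{[x,x+L)}\to\Hil_{[0,L)}$ be the unitary that relabels the sites modulo $L$. By \eqref{eq:cyc}, $\beta\iota_x=\beta$.

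Expand $Q_k\Psi$ by the Leibniz rule. By \eqref{eq:cyc} again, the $x$-th term has the same image under $\beta$ as
\begin{equation*}
(Q_ku_x)*u_{x+1}*\dots*u_{L-1}*U_Lu_0*\dots*U_Lu_{x-1}=q_x^{(k)}\iota_x^{-1}\Psi\,.
\end{equation*}
The operator $\iota_xq_x^{(k)}\iota_x^{-1}$ is the $x$-th term of $Q_k^L$. Hence
\[
\beta Q_k^L\Psi=\beta Q_k\Psi=(z_1^k+\dots+z_n^k)\,\beta\Psi\,.
\]
Taking adjoints gives ii) for negative $k$.

\medskip
{\em Step 4: the scalar case.} If $G(\bz_0)$ were singular at some $\bz_0\in\Be$, the set $\{F_\eps=1\}$ would contain slabs around $\bz_0$ whose volume, divided by $\eps^n$, is unbounded as $\eps\to0$. This contradicts \eqref{eq:mass}. The formula for $\mu_{\bz_0}$ now follows by taking the $\arg Y_j$ as local coordinates.
\end{proof}

The eigenvectors have the familiar form. If $f\in\E_n$ is supported on one orbit in $\Be$, the vector $\Psi_f$ defined by $\langle\Psi_f,\Psi\rangle=\sum_{\bz}\langle f(\bz),\Psi(\bz)\rangle$ is a joint eigenvector of the $Q_k^L$. These vectors span the $n$-particle space, and
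\begin{equation*}
\langle\Psi_f|x_1,\dots,x_n;u\rangle=\sqrt{n!}\,\sum_{\bz}z_1^{x_1}\cdots z_n^{x_n}\,\langle f(\bz),u\rangle\,.
\end{equation*}

\section{Continuum Models and Examples}\label{sec:ex}

The construction does not depend on the lattice. Let now $\h:=L^2(\Rl,\K)$, with momentum and position wave functions related by $\xi(p)=\int e^{ipx}\check\xi(x)\,dx$. For real $x$, let $\h_{\geq x}$ consist of the $\xi$ with $\check\xi$ supported in $[x,\infty)$. S-matrices $S(p_1,p_2)$ are defined as in Def.~\ref{def:S}. They are called causal if $S(\,\cdot\,,p_2)$ extends to a bounded analytic function on the upper half plane for almost every $p_2$. We define $\Hil$, $\Le_x$, $\Ri_x$ and $\Hil_{[a,b)}$ as before, and put $H:=Q(p^2)$. Let $\pi$ be the projection onto the positions $x_1<\dots<x_n$.

\begin{theorem}\label{cont}
Let $S$ be a causal S-matrix on the line.
\begin{enumerate}
\item The product is a unitary $\Hil_{[a,b)}\otimes\Hil_{[b,c)}\to\Hil_{[a,c)}$ for all $-\infty\leq a\leq b\leq c\leq\infty$ with $b$ finite. The algebras $1\otimes\mathcal B(\Hil_{[a,b)})\otimes1$ form an irreducible, translation covariant local net of type I factors.
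\item $H$ is local in the following sense. The vectors in $\Hil^{\rm fin}\cap{\rm dom}\,H$ form a core. On this core, $H$ is a derivation of $*$ and maps vectors in $\Hil_{[a,b)}$ to vectors in $\Hil_{[a,b)}$.
\item The conclusions of Prop.~\ref{scatt} hold with $J\psi:=[\pi\psi]$.
\end{enumerate}
If $S$ depends only on $p_1-p_2$, the Galilei boosts at time zero preserve each local algebra. Conversely, an S-matrix depending only on $p_1-p_2$ is causal whenever $J$ is isometric on $\pi\h\tp2$, that is, whenever separated particles form tensor product states.
\end{theorem}
\begin{proof}
The first inclusion in \eqref{eq:causal} is the Paley-Wiener theorem, and the second follows from it because $T=T^*$. Hence Thm.~\ref{cut} and Prop.~\ref{intervals} hold with the same proofs. The space $\Hil^{\rm fin}$ contains all $[\xi_1\otimes\dots\otimes\xi_n]$ with smooth compactly supported $\check\xi_j$, and these span a core for $H$. This proves i) and the first claim in ii).

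The derivation property is clear. The functions $f_\eps^\pm(p):=p^2(1\mp i\eps p)^{-2}$, $\eps>0$, are bounded and analytic in the upper and lower half plane, respectively. So $Q(f_\eps^+)$ preserves $\Ri_a$, and $Q(f_\eps^-)$ preserves $\Le_b$. Both converge to $H$ on finite particle vectors in its domain, by dominated convergence. This proves ii). Part iii) is proved like Prop.~\ref{scatt}.

If $S=S(p_1-p_2)$, a common shift of all momenta commutes with $T$ and preserves $\h_{\geq x}$. It is thus an automorphism of $*$ which preserves each $\Hil_{[a,b)}$.

For the converse, \eqref{eq:sp} shows that isometry of $J$ means $\pi T\pi=0$. At fixed total momentum, $\pi$ projects onto the Hardy space of the lower half plane in $k=p_1-p_2$, and $(T\psi)(k)=S(k)\psi(-k)$. So multiplication by $S$ preserves the Hardy space of the upper half plane, which is causality.
\end{proof}

The Lieb-Liniger gas has $S(k)=(k-ic)/(k+ic)$ with $c>0$. By Thm.~\ref{cont}, every inner function with $S(-k)=S(k)^{-1}$ belongs to a strictly local Galilei invariant gas. This provides quantum counterparts of the classical gases with positive shift in \cite{DHY}, for all phase shifts of this form.

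\bigskip

We return to the lattice and compute the site spaces for a family of scalar models.

\begin{proposition}\label{count}
Let $B$ be a Blaschke product of degree $g\geq0$, with $B(\bar\zeta)=\overline{B(\zeta)}$ and $B(1)=1$. Let $S(z_1,z_2):=-B(z_1/z_2)$. Then the $n$-particle space of the ring with $L$ sites has dimension
\begin{equation*}
\frac{L}{L+gn}\binom{L+gn}{n}\,.
\end{equation*}
In particular, $\dim\V_n=\frac1{1+gn}\binom{1+gn}{n}$.
\end{proposition}
\begin{proof}
Since $S(z,z)=-1$, the elements of $\E_n$ vanish at points with two equal coordinates. By Thm.~\ref{ring}, we have to count the $n$-element subsets of $\Tl$ that solve the Bethe equations.

Write $B(e^{ip})=e^{i\delta(p)}$, where $\delta$ is odd and non-decreasing with $\delta(p+2\pi)=\delta(p)+2\pi g$. The Bethe equations become
\begin{equation*}
Lp_j+\sum_k\delta(p_j-p_k)=2\pi I_j\,,\qquad I_j\in\Zl+\tfrac{n-1}2\,.
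\end{equation*}
As in \cite{YY}, the left hand side is the gradient of a uniformly convex function. So every $I$ has exactly one solution $p\in\Rl^n$.

Put $M:=L+gn$. The function $p\mapsto Lp+\sum_k\delta(p-p_k)$ is strictly increasing and gains $2\pi M$ over a period. Hence $p_1<\dots<p_n<p_1+2\pi$ is equivalent to $I_1<\dots<I_n<I_1+M$. Let $\nu(s)$ be the number of such tuples $I$ with sum $s\in\Zl$.

A subset of $\Tl$ determines its ordered lift up to the move $(p_1,\dots,p_n)\mapsto(p_2,\dots,p_n,p_1+2\pi)$. This move raises $\sum_jI_j=\frac L{2\pi}\sum_jp_j$ by $L$. The dimension is therefore $\nu(1)+\dots+\nu(L)$.

The move $(I_1,\dots,I_n)\mapsto(I_2,\dots,I_n,I_1+M)$ shows that $\nu$ has period $M$, and that $\nu(1)+\dots+\nu(M)=\binom Mn$. Adding $1$ to all $I_j$ shows that $\nu$ has period $n$, and hence also period $L=M-gn$. The formula follows.
\end{proof}

For $g=0$ we obtain hard-core bosons. For $g=1$ we obtain the scattering function of the $q$-boson chain, with one state per site for each particle number. For $g\geq2$, the dimensions $\dim\V_n$ are Fuss-Catalan numbers, beginning with $1,1,2,5,14$ for $g=2$. The additional states can be thought of as resonances that store the time delay. The same numbers occur as Euler characteristics of noncommutative Hilbert schemes \cite{Re}.

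\medskip

Matrix-valued examples are plentiful. Suppose that an S-matrix is a rational function of $\zeta=z_1/z_2$. Being unitary on $\Tl$, it has no poles there. Multiplying by a Blaschke product with real coefficients removes its poles in the disc and preserves the conditions of Def.~\ref{def:S}. So Theorems~\ref{main} and \ref{ring} apply to every such trigonometric solution of finite size, up to a scalar factor.

Next, let $S(u)$ be a unitary solution in additive difference form which is bounded and analytic for ${\rm Im}\,u>0$. It defines a continuum model with $u=p_1-p_2$. It also defines a lattice model with $u=u_1-u_2$ and $u_j=i(1+z_j)/(1-z_j)$. This lattice S-matrix is in general discontinuous at $z_1=z_2=1$, so that Thm.~\ref{main} applies but Thm.~\ref{ring} need not.

One instance is the $O(N)$-invariant solution \cite{ZZ} on $\K=\Cl^N$, $N\geq3$,
\begin{equation*}
S(u)=P_{\rm sym}+\frac{1+iu}{1-iu}\,P_{\rm asym}+\frac{(1+iu)(\kappa+iu)}{(1-iu)(\kappa-iu)}\,P_{\rm tr}\,,\qquad\kappa=\tfrac N2-1\,.
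\end{equation*}
Here the projections belong to the traceless symmetric, antisymmetric and trace parts of $\K\otimes\K$. Up to a scalar factor and a rescaling of $u$, this is the S-matrix of the $O(N)$ $\sigma$-model.

For a non-compact gauge group, let $\K$ carry the discrete series representation of $SL(2,\Rl)$ with lowest weight $s$. Let $P^{(\ell)}$ project onto the component of $\K\otimes\K$ with lowest weight $2s+\ell$. The invariant solution \cite{KRS,Fa}
\begin{equation*}
S(u)=\sum_{\ell\geq0}\ \prod_{m=0}^{\ell-1}\frac{2s+m+iu}{2s+m-iu}\;P^{(\ell)}
\end{equation*}
is causal. It therefore belongs to a nearest neighbour lattice gas and to a local Galilei invariant field theory, both with gauge group $SL(2,\Rl)$.

\medskip

Gases with bound states, such as the XXZ chain over its ferromagnetic vacuum, are not covered by Thm.~\ref{main}. For them the scalar product \eqref{eq:sp} has to be modified by residue terms, and its positivity becomes a further condition on $S$. We have not determined when that condition holds.

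\end{document}
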